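\documentclass{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
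\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\Ft}{\mathrm{Ft}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\Marc}{\mathcal{M}_{\mathrm{arc}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\GSpec}{GSpec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Monodromy for Hyodo--Kato stacks]{The $p$-adic monodromy theorem for Hyodo--Kato stacks at all points and in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ansch\"utz, Bosco, Le Bras, Rodr\'iguez Camargo and Scholze identified perfect modules on the Hyodo--Kato stack of $\Cp$ with complexes of $(\varphi,N)$-modules. We extend this equivalence to every algebraically closed field in their theory, and we prove that it persists after taking the product with a partially proper rigid space or with an analytic de Rham stack. The residue field contributes overconvergent $F$-isocrystals, and each dimension of the value group contributes one monodromy operator. As applications, we obtain a form of Drinfeld's lemma and determine the fields for which the proposed analogue of Tsuzuki's theorem holds.
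\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$.

\subsection{The Hyodo--Kato stack of a point}\label{ss:intro}

The paper \cite{ABLRS} attaches to a quasi-finite dimensional (qfd) arc-stack $X$ over $\F_p$ its Hyodo--Kato stack $X^\HK=\Yc_X^\dR/\varphi^\Z$. Its version of the $p$-adic monodromy theorem \cite[Theorem 7.1.1]{ABLRS} is an equivalence
\begin{equation}\label{eq:source}
\Perf(B_{\overline{\F}_p^\HK}\mathbb{V}(-1))\xrightarrow{\sim}\Perf(\Cp^\HK).
\end{equation}
For a rigid space $X$, this describes perfect modules on $X^\HK$ \'etale locally at a classical point. The other points of the Berkovich space are left open \cite[Remark 7.5.5]{ABLRS}, and \eqref{eq:source} says nothing about families of modules. We treat both questions at once.

Let $C$ be an algebraically closed qfd non-archimedean field of residue characteristic $p$. As $C^\HK$ depends only on the tilt, we take $C$ of characteristic $p$. The qfd condition then says that $C$ is the completed algebraic closure of a finitely generated subfield. Let $k$ be the residue field and put $r=\dim_\Q|C^\times|$. Choose a section $k\to\Oc_C$ and elements $t_1,\dots,t_r\in C^\times$ whose absolute values form a basis of $|C^\times|$. Set
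\[
\Yc_k=\Marc(W(k)[1/p]),\qquad k^\HK=\Yc_k^\dR/\varphi^\Z,\qquad \Ft_C=(\Yc_k^\dR\times B\Ga^r)/\varphi^\Z,
\]
where $\varphi$ acts on $\Ga^r$ as multiplication by $p$. The logarithms of the $[t_i]$ define a morphism $\Psi_C\colon C^\HK\to\Ft_C$ (Construction \ref{con:psi}).

Our families are parametrized by the following stacks.

\begin{definition}\label{def:adm}
A \emph{dagger algebra} is a quotient of some $A_d=\Q_p\langle s_1,\dots,s_d\rangle_{\le1}$. An \emph{ind-dagger algebra} is a qfd Gelfand ring which is a sequential colimit of dagger algebras. The \emph{admissible} stacks form the smallest class of qfd Gelfand stacks that is stable under colimits and contains $\GSpec A$ for all ind-dagger $A$.
\end{definition}

Partially proper rigid spaces and $\dagger$-rigid spaces over $\Q_p$ are admissible, with no smoothness or reducedness assumption. So is the analytic de Rham stack of any qfd arc-stack over $\Q_p$ (Remark \ref{rem:frob}).

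\begin{theorem}[$p$-adic monodromy theorem]\label{thm:main}
For every $C$ as above and every admissible stack $S$, the functor
\[
\Psi_C^*\colon\Perf(\Ft_C\times S)\longrightarrow\Perf(C^\HK\times S)
\]
is an equivalence, and it restricts to an equivalence on vector bundles.
\end{theorem}

The equivalence \eqref{eq:source} is the case $C=\Cp^\flat$, $S=\GSpec\Q_p$. In general, a vector bundle on $\Ft_C$ is a germ at $k$ of an overconvergent $F$-isocrystal, with commuting horizontal endomorphisms $N_1,\dots,N_r$ satisfying $N_i\varphi=p\varphi N_i$; see Section \ref{ss:gerbe}.

\subsection{Applications}

For $L\subseteq\overline{\Q}_p$, let $\Ft_L$ be Fontaine's gerbe \cite[Definition 7.3.1]{ABLRS}.

\begin{corollary}\label{cor:fam}
For every admissible $S$ we have $\Perf(\Ft_L\times S)\cong\Perf(L^\HK\times S)$. In particular, vector bundles on $L^\HK$ and $(\varphi,N,\Gal_L)$-modules have the same moduli stack on partially proper rigid spaces over $\Q_p$.
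\end{corollary}

\begin{corollary}[Drinfeld's lemma]\label{cor:drinfeld}
For fields $C_1,\dots,C_m$ as above, pullback is an equivalence
\[
\Perf(\Ft_{C_1}\times\dots\times\Ft_{C_m})\cong\Perf(C_1^\HK\times\dots\times C_m^\HK).
\]
\end{corollary}

In \cite[Remark 7.5.5]{ABLRS} it is observed that a classification by linear algebra over $\Q_p^\un$ cannot hold for all $C$, and statement (3) below is proposed as a possible version of Tsuzuki's theorem. Both have an exact range of validity.

\begin{corollary}\label{cor:tsuzuki}
Fix an untilt of $C$ over $\Q_p$. The following are equivalent.
\begin{enumerate}
\item $k=\overline{\F}_p$.
\item Every vector bundle on $C^\HK$ comes from a $(\varphi,N_1,\dots,N_r)$-module over $\Q_p^\un$.
\item Every vector bundle on $C^\HK$ which spreads out to a semistable bundle on $X^\HK$, for a smooth partially proper rigid space $X$, is pulled back from $\overline{\F}_p^\HK$.
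\end{enumerate}
\end{corollary}

\begin{remark}
We have not proved Theorem \ref{thm:main} for an arbitrary qfd Gelfand stack $S$, such as $\GSpec\Cp$. The argument starts from classical points of $S$, and this is the reason for Definition \ref{def:adm}.
\end{remark}

\subsection{Relation to earlier work}

Quasi-unipotence at monomial valuations is Kedlaya's theorem on fake annuli \cite{KedFake}. It contains the classical local monodromy theorem, and we use it as an input. The passage from a ray to a cone in Section \ref{sec:mono} follows the strategy of \cite{KedIII}, and the polynomial projectors used there are variants of those in \cite{KedI}, \cite{Shiho}. Induction along points of type 4 goes back to \cite{KedIV}. Our treatment of one differential equation at such a point rests on \cite{KedLG} and on the Tannakian approach of Andr\'e \cite{Andre}.

For de Rham local systems, local potential semistability was proved by Shimizu at classical points \cite{Shimizu}, by Diao--Moon--Yao on curves \cite{DMY}, and by Du in general \cite{Du}; see also \cite{KedFam}. The closest of these to Theorem \ref{thm:main} is Du's semistable reduction theorem for boundary modules \cite[Theorem 1.1]{Du}. Its proof establishes quasi-unipotence at all valuations, which is essentially the existence part of our theorem when $S$ is a point. The new assertions here are the equivalence of derived categories and its validity in families. We do not use \cite{Du}.

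Over a $p$-adic field, families of de Rham representations and of de Rham equivariant bundles were treated by Berger--Colmez \cite{BC} and Mikami \cite{Mikami}. Relative and multivariate monodromy theorems for ordinary annuli appear in \cite{KedFam}. Hyodo--Kato stacks of schemes in characteristic $p$ are studied in \cite{Qin}. Finally, the shape of Theorem \ref{thm:main} is suggested by the description of motives over $C$ in \cite{BGV}, \cite{ScholzeMot}.

\subsection{Plan of the paper}

Section \ref{sec:perf} reduces the problem to coherent modules parametrized by a polydisc. Section \ref{sec:functor} constructs $\Psi_C$ and proves full faithfulness when $C$ is the completed algebraic closure of $k(t_1,\dots,t_r)$. Essential surjectivity in that case is Section \ref{sec:mono}. Section \ref{sec:type4} shows that adjoining a point of type 4 does not change the category, and Section \ref{sec:end} concludes.

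Sections \ref{sec:mono} and \ref{sec:type4} share one idea. The negative logarithm of a radius of convergence is jointly convex in the radius on $\Yc$ and the log-radius of the parameter polydisc. Frobenius rescales only the first variable, and this forces independence of the second (Lemma \ref{lem:convex}). Thus a cover that removes the wild ramification of one fiber removes it in the whole family.

\subsection{Conventions and notations}

We use the language of \cite{ABLRS}. Stacks are qfd, products are over $\Q_p$, and $\Xc_A=\Xc\times\GSpec A$. We write $\DD(\rho)$ for the overconvergent closed disc of radius $\rho$ and $\DD=\DD(1)$. We normalize $|p|=p^{-1}$ and take real logarithms to base $p$. For Noether normalization, the Jacobson property and faithful flatness of completion for dagger algebras, we refer to \cite[\S1]{GK}.

\section{Perfect modules with coefficients}\label{sec:perf}

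In this section we relate perfect modules on de Rham stacks with coefficients to modules with connection, and we prove two reduction lemmas.

\subsection{Continuity and coherent modules}

Call an arc-stack over $\Q_p$ \emph{elementary} if it is quasi-compact, separated and quasi-pro-\'etale over a closed polydisc. A \emph{tower} is a countable cofiltered system of these over one polydisc. Examples of elementary stacks are dagger affinoids with \'etale coordinates and the perfected disc $\varprojlim_{x\mapsto x^p}\DD$. Another is the part $\Yc_{X,I}$ of $\Yc_X$ with radius in a compact interval $I$, for $X$ qfd affinoid perfectoid. The next lemma adds coefficients to the proof of \cite[Proposition 5.4.10]{ABLRS}.

\begin{lemma}\label{lem:cont}
Let $X$ be elementary, let $A$ be ind-dagger, and put $\Xc=X^\dR\times B(\Ga^\dagger)^r$ with $r\ge0$.
\begin{enumerate}
\item Perfect modules on $\Xc_A$ are compact.
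\item The formation of $\Perf(\Xc_A)$ sends limits of towers in $X$, and sequential colimits in $A$, to colimits of categories.
\item If $A$ is a smooth dagger algebra, $\Perf(\Xc_A)$ has a bounded $t$-structure for which quasi-pro-\'etale pullback in $X$ is exact. We call the objects of the heart \emph{coherent}. If $X$ is a dagger affinoid with \'etale coordinates, they are the finite $\Oc(X)\otimes A$-modules with an $A$-linear integrable connection and $r$ commuting horizontal endomorphisms.
\item If $A$ is moreover a domain, every coherent module is a vector bundle over $\{h\ne0\}$ for some nonzero $h\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\to\DD^n$ be quasi-pro-\'etale. By \cite[Proposition 5.4.11, Remark 5.4.12]{ABLRS} there is a strictly totally disconnected $Y$, Berkovich pro-\'etale over $\DD^n$, such that $Y\to\DD^{n,\dR}$ is prim and descendable. Its pullback $Y_X\to X^\dR$ is affinoid and pro-finite \'etale over $Y$. The zero section of $B\Ga^\dagger$ is also prim and descendable \cite[proof of Lemma 5.1.2]{ABLRS}. Hence so is $Y_X\to\Xc$. Cohomology on $\Xc_A$ therefore commutes with colimits, which gives (1).

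Since $\DD^{n,\dR}=\DD^n/(\Ga^\dagger)^n$, each term of the \v{C}ech nerve of $Y_X\to\Xc$ is, through any face map, the product of $(\Ga^\dagger)^{n+r}$ with a pro-finite \'etale space over the preceding term. Thus $\Xc_A=|\GSpec R^\bullet|$ for static ind-dagger algebras $R^m$, whose formation commutes with the colimits in (2). Perfect modules of fixed amplitude over static rings form uniformly truncated categories. Their totalization is then a finite limit and commutes with filtered colimits. This proves (2).

If $A$ is smooth, each $R^m$ is a filtered colimit of regular noetherian rings along flat maps, and the face maps are flat. So the standard $t$-structures descend. Connectivity can be tested on any affinoid cover, so the result is independent of choices. Exactness of quasi-pro-\'etale pullback follows from flatness. When $X$ has \'etale coordinates we can use the presentation $\Xc=X/(\Ga^\dagger)^{n+r}$ instead. A descent datum on a finite module is determined by its formal expansion, by Krull's intersection theorem. That expansion is the Taylor series of $n+r$ commuting operators, and every such series converges on $(\Ga^\dagger)^{n+r}$. This proves (3).

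For (4), pull back to $Y_X$ and use (2) to assume that $X$ is a connected dagger affinoid with \'etale coordinates. Let $V$ be the non-free locus of the module. Fitting ideals are horizontal, so $V$ meets the fiber over each classical point of $A$ in a union of connected components. Fix a classical point $x\in X$. The image of $V$ in $\operatorname{Sp}A$ equals that of $V\cap(x\times\operatorname{Sp}A)$, so it is Zariski closed. It is a proper subset because $\dim V<\dim X+\dim A$.
\end{proof}

\begin{remark}\label{rem:frob}
For $X$ qfd affinoid perfectoid, $X^\HK$ is the coequalizer of $\Yc_{X,[1,1]}^\dR\rightrightarrows\Yc_{X,[1,p]}^\dR$ by \cite[Lemma 7.2.9]{ABLRS}. Hence compactness, continuity, the $t$-structure and (4) carry over to $X^\HK$. They carry over in the same way to a quotient $\Xc/\varphi^\Z$.

The proof also shows that $X^\dR$ is admissible for elementary $X$. As $(-)^\dR$ preserves colimits \cite[Theorem 5.6.6]{ABLRS}, all analytic de Rham stacks are admissible. Admissibility is preserved by finite products, since ind-dagger algebras are stable under tensor products.
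\end{remark}

\subsection{D\'evissage of the coefficients}

Let $\Xc\to\mathcal{T}$ be a morphism of stacks covered by Lemma \ref{lem:cont} or Remark \ref{rem:frob}.

\begin{definition}
A perfect module on $\Xc_A$ is \emph{constant} if it is pulled back from $\Perf(\mathcal{T}_A)$. It is \emph{unipotent} if it lies in the thick subcategory generated by the constant modules. We write $\mathrm{U}(A)$ for the assertion that all perfect modules on $\Xc_A$ are unipotent.
\end{definition}

\begin{lemma}\label{lem:dev}
Suppose that $\mathrm{U}(A_e)$ holds for all $e<d$. Then $\mathrm{U}(A)$ holds for every dagger algebra of dimension less than $d$, and every coherent module on $\Xc_{A_d}$ killed by a nonzero element of $A_d$ is unipotent. If $\mathrm{U}(A_d)$ holds for all $d$, then $\mathrm{U}(A)$ holds for all ind-dagger $A$.
\end{lemma}

\begin{proof}
A dagger algebra $A$ of dimension $e$ is finite over $A_e$, hence perfect as an $A_e$-module. So $P\in\Perf(\Xc_A)$ is perfect on $\Xc_{A_e}$, and unipotent there. The terms $A^{\otimes_{A_e}(m+1)}\otimes_{A_e}P$ of its bar resolution are then unipotent on $\Xc_A$. By compactness, $P$ is a retract of a finite stage of this resolution, so it is unipotent.

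A coherent module $M$ killed by $h\ne0$ is a retract of the cone of $h$ on $M$. This cone is the restriction of scalars of a perfect module on $\Xc_{A_d/h}$, and restriction of scalars preserves constant modules. The last assertion follows by continuity.
\end{proof}

\subsection{A fiberwise criterion on discs}

For any $T$, pullback along $\DD(\rho)^\dR\times T\to T$ is fully faithful, because this map is prim and the pushforward of $\Oc$ is $\Oc$ \cite[Lemma 5.4.2]{ABLRS}. Hence constancy on a disc is local on $T$ and is stable under cones and retracts. The same holds for the perfected disc \cite[Lemma 6.2.2]{ABLRS}.

\begin{lemma}\label{lem:open}
Let $T=X^\dR_A$ with $X$ elementary and $A$ a dagger algebra. Let $\rho<\rho_1$ lie in $p^\Q$, and let $P\in\Perf(\DD(\rho_1)^\dR\times T)$. If the fiber of $P$ at a point $z$ of $T$ is constant, then $P|_{\DD(\rho)}$ is constant over a neighborhood of $z$.
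\end{lemma}

\begin{proof}
After a finite extension of scalars, $\rho_1=1$. Replace $T$ by the affinoid cover from the proof of Lemma \ref{lem:cont}; it induces a closed surjection on topological spaces. By continuity we may pass to a stalk. Thus $T=\GSpec B$, where $B$ is ind-dagger and its uniform completion is a field $\kappa$.

Put $R=B\langle x\rangle_{\le1}$ and let $M$ be the perfect $R$-complex underlying $P$. The sequence $0\to\Q_p\to\Oc(\Ga^\dagger)\xrightarrow{\partial}\Oc(\Ga^\dagger)\to0$ shows that $R\Gamma(P)$ is the fiber of $\nabla\colon M\to M$. Also, $R\to\kappa\langle x\rangle$ has dense image and detects units \cite[\S2.3]{ABLRS}. A finite $R$-module therefore vanishes if its base change to $\kappa\langle x\rangle$ does.

We induct on the total rank of $H^*(M_\kappa)$. If it is zero, then $M=0$. Otherwise let $H=H^i(M)$ be the top cohomology. Its base change $H^i(M_\kappa)$ is nonzero and has a horizontal basis. Given $a\ge1$, choose $e=(e_1,\dots,e_n)$ in $H$ approximating this basis closely. Then $e$ generates $H$, and we can arrange that $\nabla e=eN$ with $\|N\|_\kappa<p^{-a}$.

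The coefficients of $p^{-a}N$ form a null sequence in some Banach algebra mapping to $B$. After passing further in the colimit they are all topologically nilpotent, so they lie in one ring of definition. For the associated norm, the solution $U=\sum U_lx^l$ of $U'=-NU$, $U(0)=1$, satisfies
\[
\|U_l\|\le\prod_{j=1}^l\max(1,p^{-a}|j|^{-1})\le p^{l/p^a}.
\]
The same bound holds for $U^{-1}$. Fix $\rho'\in p^\Q$ with $\rho<\rho'<1$ and take $a$ large. Over $\DD(\rho')$ the elements $eU$ are horizontal, so they lift to a morphism $\Oc^n[-i]\to P$. The fiber of its cone is constant of smaller total rank. We conclude by induction.
\end{proof}

\section{The monodromy functor}\label{sec:functor}

We now construct $\Psi_C$, describe its target, and compare cohomology.

\subsection{Construction of the functor}\label{ss:gerbe}

Let $\Ft_C^\dagger$ be defined like $\Ft_C$, with $\Ga^\dagger$ in place of $\Ga$.

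\begin{construction}\label{con:psi}
The section $k\to\Oc_C$ and the units $[t_i]$ give a map $\Yc_C^\dR\to\Yc_k^\dR\times(\Gm^\dR)^r$. Compose it with
\[
\Gm^\dR=\Gm/\Gm^\dagger\longrightarrow B\Gm^\dagger\xrightarrow{\log}B\Ga^\dagger .
\]
Frobenius acts on $\Gm$ by $x\mapsto x^p$, so we obtain $\Psi_C\colon C^\HK\to\Ft_C^\dagger\to\Ft_C$. For $C=\Cp^\flat$ and $t_1=\varpi^\flat$ this is, up to sign, the map of \cite[Construction 7.3.6]{ABLRS}.
\end{construction}

Choose a transcendence basis $u=(u_1,\dots,u_e)$ of $k$ over $\F_p$. Let $Z$ run through the connected affine \'etale $\F_p[u^{\pm1}]$-schemes with a compatible $k$-point. Let $\Zc$ be the dagger generic fiber of the Monsky--Washnitzer lift of $Z$, with the Frobenius lift $u_j\mapsto u_j^p$. Then $\Yc_k=\varprojlim_{Z,\varphi}\Zc$.

By Lemma \ref{lem:cont}, a coherent module on $\Ft_{C,A_d}^\dagger$ is represented by a finite $\Oc(\Zc)\otimes A_d$-module with the following structures: an $A_d$-linear integrable connection, a horizontal Frobenius isomorphism, and commuting horizontal endomorphisms $N_i$ with $N_i\varphi=p\varphi N_i$. We fix signs so that, on its pullback, $x_i\partial/\partial x_i$ acts through $N_i$, where $x_i=[t_i]$.

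\begin{lemma}\label{lem:gerbe}
For ind-dagger $A$ we have $\Perf(\Ft_{C,A})\cong\Perf(\Ft^\dagger_{C,A})$, and every object is unipotent over $k^\HK$.
\end{lemma}

\begin{proof}
The map $\Ft_C^\dagger\to\Ft_C$ has fiber $\mathbb{A}^{r,\dR}$, so pullback is fully faithful by \cite[Lemma 5.4.2]{ABLRS}. It remains to prove $\mathrm{U}(A)$ for $\Ft_C^\dagger$. By Lemma \ref{lem:dev}, it suffices to treat a coherent module $M$ over $A_d$.

Over a classical point of $A_d$, the characteristic polynomial of $N_i$ is horizontal, hence locally constant. The eigenvalues of $N_i$ at all geometric points of this fiber thus form a finite set. This set is stable under multiplication by $p$, so the eigenvalues vanish. Therefore $N_i$ lies in every maximal ideal of the finite $\Oc(\Zc)\otimes A_d$-algebra it generates, and is nilpotent. Taking successive joint kernels filters $M$ by finitely many steps, and on the graded pieces all $N_i$ vanish. These pieces are constant.
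\end{proof}

\subsection{Full faithfulness}

A \emph{monomial field} over $k$ is the completion $K$ of $k(t_1,\dots,t_r)$ for a valuation, trivial on $k$, such that the valuations $\lambda_i$ of the $t_i$ are $\Q$-linearly independent. We call $t$ a system of \emph{coordinates}. Finite separable extensions of $K$ are again monomial \cite[\S2.1]{KedFake}.

For a rational polytope $\Delta\subset\R^r$, let $\TT_\Delta$ be the dagger polyannulus where $(-\log|x_i|)_i\in\Delta$. With $x_i=[t_i]$, we have
\begin{equation}\label{eq:ray}
\Yc_K=\Yc_k\times\varprojlim_{x\mapsto x^p}\{x\in\Gm^r:\ (-\log|x_i|)_i\in\R_{>0}\lambda\}
\end{equation}
as arc-stacks. Hence $\Yc_{K,I}$ is the limit of a tower of spaces $\Zc\times\TT_\Delta$.

\begin{proposition}\label{prop:ff}
Suppose that $C$ is the completed algebraic closure of $k(t_1,\dots,t_r)$. For ind-dagger $A$, the functor $\Perf(\Ft_{C,A})\to\Perf(C^\HK_A)$ is fully faithful.
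\end{proposition}

\begin{proof}
By Lemma \ref{lem:gerbe} and Remark \ref{rem:frob}, it suffices to prove that
\[
R\Gamma((\Yc_k^\dR\times B(\Ga^\dagger)^r)_A,Q)\longrightarrow R\Gamma((\Yc_{C,I}^\dR)_A,Q)
\]
is an isomorphism for all $Q\in\Perf((\Yc_k^\dR)_A)$ and $I=[1,1],[1,p]$. The source is the tensor product of $R\Gamma(Q)$ with the exterior algebra on the $r$ tautological classes in degree one. These classes map to $d\log[t_i]$.

By continuity we may replace $C$ by a finite separable extension $K$ of the completion of $k(t)$. Choose coordinates $t'$ on $K$. The de Rham cohomology of each $\TT_\Delta$ is the exterior algebra on the $d\log x_j$. So \eqref{eq:ray} and the projection formula describe the target in the same way, with the classes $d\log[t'_j]$.

Now $t_i=c_i(1+\varepsilon_i)\prod_j(t'_j)^{a_{ij}}$ with $c_i\in k^\times$, $|\varepsilon_i|<1$ and $\det(a_{ij})\ne0$. The unit $[1+\varepsilon_i]$ factors through a disc, so its class vanishes. The class of $[c_i]$ comes from $\Yc_k^\dR$. The map is thus triangular for the exterior degree, with the invertible diagonal terms $\bigwedge^m(a_{ij})$.
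\end{proof}

\begin{remark}
We have avoided \cite[\S7.4]{ABLRS}, because the surjectivity asserted in \cite[Lemma 7.4.7(2)]{ABLRS} appears to fail. Take $a=\sum_{i\ge1}(p^ix\ell)^{p^{2i}}$. If $(x\partial_x+\partial_\ell)b=a$ with $b$ entire in $\ell$, then for $n=p^{2i}$ the coefficient of $x^n$ in $b(x,0)$ is $\pm p^{in}n!/n^{n+1}$. Its norm is at least $p^{(i-1)n}$, so $b(x,0)$ diverges. Lemma \ref{lem:gerbe} shows that only polynomials in $\ell$ are needed for perfect modules.
\end{remark}

\section{Monomial fields}\label{sec:mono}

The goal of this section is the following statement.

\subsection{Statement and first reductions}

\begin{theorem}\label{thm:mono}
Let $C$ be the completed algebraic closure of a monomial field over $k$. Then $\mathrm{U}(A)$ holds for $C^\HK\to k^\HK$ and every ind-dagger $A$.
\end{theorem}

By Lemma \ref{lem:dev} and induction on $d$, it suffices to treat a coherent module $M$ over $A_d$, and we may divide $M$ by its $A_d$-torsion. By continuity, $M$ descends to a monomial field $K\subset C$.

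The vector $\lambda$ lies on no rational hyperplane. It is therefore interior to arbitrarily small unimodular cones. Apply continuity to \eqref{eq:ray}, make a monomial change of coordinates, and replace $t$ and $u$ by $p$-power roots. We find that $\lambda\in\R_{>0}^r$ and that $M$ has a \emph{model} in the following sense. It is a coherent module with $A'$-linear integrable connection on
\[
\Zc\times\TT_\Omega\times\GSpec A',\qquad \Omega=\{w\in\R_{\ge0}^r:0<\textstyle\sum_iw_i\le\tau_0\},\qquad A'=\Q_p\langle s\rangle_{\le p^\epsilon},
\]
for some rational $\tau_0,\epsilon>0$, with a horizontal isomorphism $\varphi^*M\cong M$ over $\Omega/p$. Here $\varphi(x_i)=x_i^p$ and $\varphi(s_j)=s_j$. Indeed, continuity gives the module on a fundamental domain for $\varphi$, and one glues its iterated Frobenius pullbacks. We write $\theta_i$ for the action of $x_i\partial/\partial x_i$ and $n$ for the generic rank.

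Let $\Rc_K$ be the ring $\Gamma^K_{\mathrm{an,con}}$ of \cite[\S2.4]{KedFake}. It is the union over $\tau>0$ of the Fr\'echet completions of $W(k)[1/p][x^{\pm1}]$ for the Gauss norms indexed by $(0,\tau]\lambda$. Kedlaya's theorem \cite[Theorem 5.2.4]{KedFake} says that a $(\varphi,\nabla)$-module over $\Rc_K$ becomes unipotent over the unramified extension $\Rc_{K'}$ attached to some finite Galois extension $K'/K$. We need a form of it that allows a new choice of coordinates.

\begin{lemma}\label{lem:fake}
Let $V$ be a vector bundle on $K^\HK$. After a finite separable extension of $K$, every model of $V$, in any coordinates, has unipotent connection over $\Rc_K$.
\end{lemma}

\begin{proof}
A model gives a finite free $(\varphi,\nabla)$-module over $\Rc_K$, by \cite[Theorem 2.8.4]{KedSlope}. For $K'$ as above, $D=(V\otimes\Rc_{K'}[\log x_1,\dots,\log x_r])^{\nabla}$ is an isocrystal of the same rank as $V$, with an action of $\Gal(K'/K)$. If this action is trivial, $V$ is unipotent over $\Rc_K$.

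The operators $\partial/\partial\log x_i$ lower slopes. So the slope filtration of $D$ induces a filtration of $V\otimes\Rc_{K'}$ with graded pieces $D_\mu\otimes\Rc_{K'}$, where the $D_\mu$ are the isoclinic parts. Extending scalars along $x_i\mapsto[t_i]$ turns it into the Harder--Narasimhan filtration of the $\Gal_K$-equivariant bundle $V|_{\FF_C}$. Hence the kernel of $\Gal_K$ on $D$ equals its kernel on
\[
\bigoplus_\mu\Hom(\Oc(\mu),\operatorname{gr}^\mu(V|_{\FF_C})).
\]
This representation depends neither on the coordinates nor on the model, and it is compatible with finite extensions of $K$. Replace $K$ by the fixed field of its kernel.
\end{proof}

Return to $M$. By Lemma \ref{lem:cont}(4), it is a vector bundle near some point of $\Z_p^d$, which we translate to $s=0$. Extend $K$ by applying Lemma \ref{lem:fake} to $M|_{s=0}$, and choose a model. The torsion submodule of the model is killed by a nonzero element of $A'$, by Lemma \ref{lem:cont}(4) on a fundamental domain. We may therefore assume that the model is torsion free.

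\subsection{The Robba condition in families}

The following observation lets us pass from $s=0$ to the generic point of the polydisc.

\begin{lemma}\label{lem:convex}
Let $g\colon(0,\tau_0]\times[-\epsilon,\infty)\to\R$ be convex, with $g(\tau/p,\sigma)=g(\tau,\sigma)/p$. Then there is a constant $b$ such that $g(\tau,\sigma)=b\tau$ for all $\sigma>-\epsilon$.
\end{lemma}

\begin{proof}
Take $(\tau,\sigma)$ and $(\tau',\sigma')$ with $\sigma,\sigma'>-\epsilon$. Put $\alpha=p^{-m}\tau/\tau'$. For large $m$ we can write $\sigma=\alpha\sigma'+(1-\alpha)\sigma''$ with $\sigma''>-\epsilon$. Convexity gives
\[
g(\alpha\tau'+(1-\alpha)p^{-j}\tau',\sigma)\le\alpha g(\tau',\sigma')+(1-\alpha)p^{-j}g(\tau',\sigma'').
\]
Letting $j\to\infty$ yields $g(\tau,\sigma)/\tau\le g(\tau',\sigma')/\tau'$. The roles of the two points can be exchanged.
\end{proof}

For $w\in\Omega$ and $\sigma\in[-\epsilon,\infty]$, let $|\cdot|_{w,\sigma}$ be the seminorm which is the Gauss norm on $\Zc$ and is monomial with $|x_i|=p^{-w_i}$ and $|s_j|=p^{-\sigma}$. Let $\Hc_{w,\sigma}$ be its completed residue field. Using operator norms on $M\otimes\Hc_{w,\sigma}$, put
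\[
f(w,\sigma)=\max_i\lim_{l\to\infty}\frac1l\log\Big\|\binom{\theta_i}{l}\Big\|_{w,\sigma}\ \ge0.
\]
Since $\binom{\theta_i}{l}=x_i^l\partial_i^l/l!$, the number $p^{-f}$ is the intrinsic generic radius of convergence in the variables $x$. The \emph{Robba condition} $f=0$ is preserved by monomial changes of coordinates.

\begin{proposition}\label{prop:robba}
After a monomial change of coordinates and shrinking $\tau_0$, we have $f(w,0)=0$ for all $w\in\Omega$.
\end{proposition}

\begin{proof}
Over a compact polytope in $\Omega$, let $v$ and $\xi$ run through generators of $M$ and of its dual. For $\sigma<\infty$, the Leibniz rule gives
\[
f(w,\sigma)=\max\Big(0,\ \max_{i,v,\xi}\limsup_l\frac1l\log\Big|\xi\Big(\binom{\theta_i}{l}v\Big)\Big|_{w,\sigma}\Big).
\]
Hence $f$ is convex in $(w,\sigma)$ and nonincreasing in $\sigma$. In particular it is bounded when $w$ stays in a compact polytope.

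By \cite[Lemma 10.3.2, Theorem 10.4.2]{KedBook}, the Frobenius structure implies
\[
f(w/p,\sigma)\le\max(f(w,\sigma)/p,\ f(w,\sigma)-1),
\]
and $f(w/p,\sigma)=f(w,\sigma)/p$ whenever $f(w,\sigma)<p/(p-1)$. After shrinking $\tau_0$ this equality holds everywhere. By Lemma \ref{lem:convex}, applied on each ray, $f$ is homogeneous in $w$ and independent of $\sigma\in(-\epsilon,\infty)$.

Let $w$ be a small positive multiple of $\lambda$. Then $f(w,\infty)=0$ by our choice of $K$. Choose elements of $M$ forming a basis at $(w,\infty)$, and let $G_j$ be the matrix of $\partial_i^j$ in this basis. For large $\sigma\le\infty$, the spectral norm of $\partial_i$ is
\[
\inf_l\Big(\max_{j\le l}|l!/j!|\,|x_i|^{j-l}\,\|G_j\|_{w,\sigma}\Big)^{1/l}.
\]
Each term is continuous at $\sigma=\infty$. Thus $f(w,0)=\lim_{\sigma\to\infty}f(w,\sigma)\le f(w,\infty)=0$.

Finally, view $M$ at $\sigma=0$ as a differential module on a polyannulus over the completed fraction field of $\Oc(\Zc)\otimes A_d$. By Kedlaya--Xiao \cite[Theorem 3.3.9]{KX}, on a rational polytope $f(\cdot,0)$ is a maximum of finitely many affine functions with rational linear parts. By homogeneity it is a maximum of finitely many rational linear forms. Those which are nonzero cannot vanish at $\lambda$, so they are negative there. As $f\ge0$, it vanishes on a cone around $\lambda$. Choose a unimodular cone inside it, with $\lambda$ in its interior.
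\end{proof}

\subsection{From the Robba condition to unipotence}

We now produce enough horizontal sections, working outward from the edges of the cone.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
\emph{Step 1: the edges.} On the $i$-th edge of $\Omega$, the model gives a differential module on an annulus in $x_i$. The coefficient field is the completion, for the Gauss norm, of the fraction field of $(\Oc(\Zc)\otimes A_d)[x_j:j\ne i]$. This module satisfies the Robba condition. It has a Frobenius structure for $x_i\mapsto x_i^p$ and an isometric endomorphism of the coefficient field. By Christol--Mebkhout \cite[13.6.2]{KedBook}, such a module becomes unipotent after pullback along $x_i\mapsto x_i^m$ for some $m$ prime to $p$. Replace all $t_j$ by $t_j^{1/m}$ for a common $m$, and shrink $\tau_0$. Then $M$ is unipotent on every edge.

Choose a rational box $\Delta$ in the interior of $\Omega$ that contains a segment $[\tau/p,\tau]\lambda$. Choose $\Omega'=\Omega\cap\{\sum w_i\ge\tau_1\}$ containing $\Delta$ in its interior. Put $R_0=\Oc(\Zc)\otimes A_d$ and $R=R_0\otimes\Oc(\TT_\Delta)$. Let $M_\Delta$ be the $R$-module defined by $M$, and let $\widehat M$ be its base change to the affinoid completion of $R$.

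As $M_{\Omega'}$ is torsion free, finitely many linear forms $\xi$ embed it in a free module. The Banach topology of $\widehat M$ is then defined by $\|v\|=\max|\xi(v)|_{w,0}$, where $w$ runs through the vertices of $\Delta$. By Proposition \ref{prop:robba}, integer-valued polynomials in $\theta_i$ of degree $O(l)$ have norm $p^{o(l)}$, both on $\widehat M$ and at each $(w,0)$.

\emph{Step 2: an estimate.} Let $\mathcal{Q}_l$ be the set of integer-valued polynomials of degree at most $20n^2l$ that vanish to order at least $n$ at each of $-l,\dots,l$.

\begin{claim}
For $v\in M_{\Omega'}$ there is $c>0$ such that $\|Q(\theta_i)v\|\le p^{-cl}$ for all large $l$ and all $Q\in\mathcal{Q}_l$.
\end{claim}

Let $w^0$ be an interior point of the $i$-th edge of $\Omega'$. Near $w^0$ on that edge, unipotence gives $v=\sum_jx_i^jm_j$ with $\theta_i^nm_j=0$. The terms decay exponentially in $|j|$ at $w^0$, and $Q(\theta_i)$ kills those with $|j|\le l$. So the convex function $w\mapsto\log|\xi(Q(\theta_i)v)|_{w,0}$ is at most $-c'l$ at $w^0$, for some $c'>0$. It is at most $o(l)$ on $\Omega'$, as one sees at the vertices. Each vertex of $\Delta$ is a convex combination of $w^0$, with positive weight, and a point of $\Omega'$. The claim follows.

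\emph{Step 3: projectors.} The polynomial $G_l(z)=\prod_{j=1}^l(1-z^2/j^2)=\pm\binom{z-1}{l}\binom{z+l}{l}$ is integer-valued. So is
\[
\Pi_l=1-(1-G_l^n)^n .
\]
We have $\Pi_l\equiv1\bmod z^n$, and $\Pi_l\equiv0\bmod(z-j)^n$ for $0<|j|\le l$. For $|j|\le l/2$ and $l\ge2$, the polynomials $\Pi_{l+1}(z-j)-\Pi_l(z-j)$ and $(z-j)^n\Pi_l(z-j)$ lie in $\mathcal{Q}_{\lfloor l/2\rfloor}$. Moreover $1-\sum_{|j|\le l}\Pi_{2l}(z-j)$ lies in $\mathcal{Q}_l$. By the claim, for $v\in M_{\Omega'}$ the limits
\[
v_j=\lim_l\Pi_l(\theta_i-j)v
\]
exist in $\widehat M$, with exponential speed. They satisfy $(\theta_i-j)^nv_j=0$ and $v=\lim_l\sum_{|j|\le l}v_j$.

We check that $v_j\in M_\Delta$. Choose a Noether normalization $A_N\subset R$ and an $A_N$-linear embedding $M_\Delta\subset A_N^b$. The operator $\theta_i$ is bounded on a strict affinoid neighborhood. Hence the differences $(\Pi_{l+1}-\Pi_l)(\theta_i-j)v$ grow at most exponentially on some polydisc of radius greater than $1$. They decay exponentially in radius $1$. By logarithmic convexity of Gauss norms, their sum converges in some radius greater than $1$. So $v_j\in\widehat M\cap A_N^b$, which equals $M_\Delta$ by faithful flatness.

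\emph{Step 4: conclusion.} Submodules of $\widehat M$ are closed. So for each $i$, the elements $x_i^{-j}v_j$, which are killed by $\theta_i^n$, generate $M_\Delta$. Write an arbitrary $v\in M_\Delta$ in terms of such generators and expand the coefficients in powers of $x_i$. This shows that the conclusions of Step 3 hold for all $v\in M_\Delta$. Since the $\theta_i$ commute, we can apply them for $i=1,\dots,r$ in turn. We find that $\bigcap_i\ker\theta_i^n$ generates $M_\Delta$.

Let $D\subset\bigcap_i\ker\theta_i^n$ be a finite $R_0$-submodule, stable under the $\theta_i$, that generates $M_\Delta$. Applied to the image of $\sum_jx^jm_j\in D\otimes_{R_0}R$, the operators $\prod_i\Pi_l(\theta_i-j_i)$ converge to $x^jm_j$. Therefore $D\otimes_{R_0}R\to M_\Delta$ is injective, and so an isomorphism.

It follows that $D$ is the joint generalized kernel of the $\theta_i$, over $\Delta$ and over every smaller polytope. In particular $D$ is stable under the connection along $\Zc$, and the Frobenius isomorphism over $\Delta\cap\Delta/p$ restricts to $\varphi^*D\cong D$. With $N_i=\theta_i$, this makes $D$ a coherent module on the gerbe formed with the present coordinates. Since $\Delta$ contains a fundamental segment, $M$ is its pullback. By Lemma \ref{lem:gerbe}, $M$ is unipotent.
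\end{proof}

\section{Points of type 4}\label{sec:type4}

Let $F$ be an algebraically closed non-archimedean field. We call $F'/F$ a \emph{type 4 extension} if $F'$ is the completed algebraic closure of $\Hc(x)$ for a point $x$ of type 4 on the affine line. In this section we show that such an extension does not change perfect modules on the Hyodo--Kato stack.

We use the following facts from \cite[\S\S2.3, 3.4, 3.6]{Berk}. The local ring $\Oc_x$ is a henselian field. Its finite separable extensions are the local rings of points of type 4 on \'etale neighborhoods of $x$. Every such point has a basis of neighborhoods isomorphic to closed unit discs. Thus $\Marc(F')$ is an iterated limit of towers of closed discs over $F$. When we \emph{refine} a disc, we pass further along these towers.

\subsection{One differential equation}

We begin in characteristic zero. For a differential module of rank $n$ on a closed disc, the \emph{radii of optimal convergence} $s_1\le\dots\le s_n$ at a point $z$ are defined as follows: $s_i$ is the radius of the largest open subdisc, centered at a generic point above $z$, that carries $n-i+1$ independent horizontal sections. We need two theorems of Kedlaya.
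\begin{itemize}
\item[(K1)] The functions $s_i$ are constant near every point of type 4 \cite[Theorem 4.5.15]{KedLG}.
\item[(K2)] Let $V$ be a differential module over the completed residue field of a Gauss point, with intrinsic radius $\mathrm{IR}(V)<1$. If $V$ stays indecomposable over all finite tamely ramified extensions, then $\mathrm{IR}(\End V)>\mathrm{IR}(V)$ \cite[Theorems 10.6.2 and 10.6.7]{KedBook}.
\end{itemize}

\begin{proposition}\label{prop:finite}
Let $F\supset\Q_p$, and let $x$ be a point of type 4 over $F$. Every differential module over $\Oc_x$ becomes trivial over a finite extension.
\end{proposition}

\begin{proof}
After a finite extension, the differential Galois group $G$ is connected. We show that it is trivial. Every element of $\Oc_x$ has a primitive $g$, defined on a smaller disc, and $\exp(p^ag)$ converges for large $a$. So there are no nontrivial extensions of trivial modules, and modules of rank one have finite order. Hence $G$ has no quotient $\Ga$ or $\Gm$.

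If $G\ne1$, it thus has a simple adjoint quotient. Let $V$ correspond to the adjoint representation of this quotient. Then $V^\nabla=0$ and $(\End V)^\nabla=F$, and the Lie bracket embeds $V$ in $\End V$.

Let $\rho_0$ be the radius of $x$, and let $\eta$ be the Gauss point of the disc of radius $\rho>\rho_0$ containing $x$. For any module, the number of $s_i(x)$ exceeding $\rho_0$ is the dimension of its space of horizontal sections over $\Oc_x$. Take $\rho$ close to $\rho_0$. By (K1), we have $\mathrm{IR}(V_\eta)\le\rho_0/\rho<1$, and the horizontal endomorphisms of $V$ on the generic open disc of radius $\rho$ are scalars.

Finite tamely ramified extensions of $\Hc(\eta)$ split over that disc. So $V_\eta$ stays indecomposable over them, and (K2) gives $\mathrm{IR}(\End V_\eta)>\mathrm{IR}(V_\eta)$. This is impossible, because $V$ is a submodule of $\End V$.
\end{proof}

\begin{corollary}\label{cor:char0}
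Let $F'/F$ be a type 4 extension of qfd fields over $\Q_p$. Every vector bundle on $\Marc(F')^\dR$ is pulled back from $\Marc(F)^\dR$.
\end{corollary}

\begin{proof}
The bundle descends to $\DD^\dR\times\Marc(F)^\dR$ for some disc. By Proposition \ref{prop:finite}, its fiber over $\GSpec F$ is trivial after refining. Choose the origin so that the point of type 4 lies in $\DD(\rho)$ with $\rho<1$, and apply Lemma \ref{lem:open}.
\end{proof}

\subsection{Rigidity along the Fargues--Fontaine curve}

Now let $F$ be qfd of characteristic $p$. The radius $\tau(y)$ of $y\in\Yc_F$ is defined by $|[a]|_y=|a|^{\tau(y)}$. Let $B_I$ be the Banach ring of functions on $\Yc_{F,I}$, and let $|\cdot|_\tau$ be its Gauss norms. For $g\in B_I$, the function $\tau\mapsto\log|g|_\tau$ is convex, and $|g(y)|\le|g|_{\tau(y)}$.

\begin{lemma}\label{lem:two}
Let $y_0$ be a classical point of radius $\tau$, let $U\subset\Yc_{F,I}$ be a neighborhood of $y_0$, and let $\delta>0$ satisfy $\tau\pm\delta\in I$. There is $\alpha\in(0,1)$ such that, for all nonzero $g\in B_I$,
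\[
\log|g|_\tau\le\alpha\log\sup_U|g|+\frac{1-\alpha}{2}\big(\log|g|_{\tau-\delta}+\log|g|_{\tau+\delta}\big).
\]
\end{lemma}

\begin{proof}
By \cite[\S\S2.2--2.5]{FF}, we can write $g=g_0\prod_{j=1}^\nu(p-[a_j])$, where $|a_j|^\tau=p^{-1}$ and $g_0\in B_I$ is a unit in radius $\tau$. Each factor $p-[a_j]$ contributes $\delta/2\tau$ to the defect of convexity, so
\[
\tfrac12(\log|g|_{\tau-\delta}+\log|g|_{\tau+\delta})-\log|g|_\tau\ge c_1\nu,\qquad c_1=\delta/2\tau .
\]
Let $\xi_y$ be a primitive element of degree one defining a classical point $y$. On points of radius $\tau$, the formula $d(y,y')=|\xi_y(y')|$ defines an ultrametric \cite[\S2.3]{FF}. Fix a sufficiently small $c\in F^\times$. The elements $\xi_{y_0}+[\gamma c]$, for $\gamma\in\overline{\F}_p$, define infinitely many points of $U$ of radius $\tau$, at mutual distance $|c|^\tau$. One of them is at distance at least $|c|^\tau$ from all $\nu$ zeros. At that point $|g_0|=|g_0|_\tau$, so
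\[
\log|g|_\tau-\log\sup_U|g|\le c_2\nu,\qquad c_2=-\log(p|c|^\tau)>0 .
\]
Take $\alpha=c_1/(c_1+c_2)$.
\end{proof}

Let $D$ be the closed unit disc over $F$ with coordinate $T$, and put $x=[T]$. Then $\Yc_D=\Yc_F\times\varprojlim_m\DD$, where the $m$-th disc has coordinate $x_m=x^{1/p^m}$. By continuity, a perfect module on $D^\HK_A$ descends over each $\Yc_{F,I}$ to some level $m$. Its fiber at a point $z$ of $\Yc_F\times\GSpec A$ is a complex of differential modules on that disc. Triviality of a differential module on $\{|x|<\rho\}$ does not depend on $m$, since it means convergence of the formal solutions at the origin.

\begin{proposition}\label{prop:rigid}
Let $M$ be coherent on $D^\HK_{A_d}$, and a vector bundle over $\{h\ne0\}$, where $h(0)\ne0$. Let $y_0\in\Yc_F$ be a classical point, with untilt $F^\sharp$. Suppose that the restriction of $M|_{s=0}$ to $(D^\sharp)^\dR$ is pulled back from $\Marc(F^\sharp)^\dR$. Then $M_z$ is trivial on $\{|x|<1\}$ for every $z$ with $h(z)\ne0$.
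\end{proposition}

\begin{proof}
By continuity, $M$ extends to a coherent module over $A'=\Q_p\langle s\rangle_{\le p^\epsilon}$. Call a point $z$ \emph{good} if $M$ is a vector bundle over it. By Lemma \ref{lem:cont}(4), the Gauss points $(\tau,\sigma)$ given by $|\cdot|_\tau$ and $|s_j|=p^{-\sigma}$, with $\sigma\ge-\epsilon$, are good. For good $z$, let $f(z)\ge0$ be the least number such that $M_z$ is trivial on $\{|x|<p^{-f(z)}\}$. Since $\varphi(x)=x^p$, the Frobenius structure gives $f(p\tau,\sigma)=pf(\tau,\sigma)$.

Put $M'=H^0(M^\vee)$. The pairing $M\otimes M'\to\Oc$ is perfect over good points. Fix $I$, descend these data to a level $m$, and pull back along $\GSpec B_I\to\Yc_{F,I}^\dR$. Let $v$ and $\xi$ run through finite sets of generators of $H^0$ of the pullbacks of $M$ and $M'$, and put
\[
g_l=\frac1{l!}\langle\nabla^lv,\xi\rangle\big|_{x_m=0}\in B_I\otimes A' .
\]
These elements grow at most exponentially in $l$. At a good point, $\sum g_lx_m^l$ is the pairing of $v$ with the formal horizontal section of $M_z^\vee$ with initial value $\xi(0)$. Therefore
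\begin{equation}\label{eq:f}
f(z)=p^m\max\Big(0,\ \max_{v,\xi}\limsup_l\frac1l\log|g_l(z)|\Big).
\end{equation}
So $f(\tau,\sigma)$ is convex. By Lemma \ref{lem:convex}, $f(\tau,\sigma)=b\tau$ for $\sigma>-\epsilon$.

Suppose that $b>0$. Let $\tau=\tau(y_0)$, take $I$ containing $\tau\pm\delta$, and choose a rational $c$ with $0<c<b\tau$. For large $m$, the fiber at $(y_0,0)$ is constant. By Lemma \ref{lem:open}, $M$ is constant on $\{|x|\le p^{-c}\}$ over some compact neighborhood $U\times\{|s|\le p^{-\sigma}\}$ of $(y_0,0)$. On this neighborhood, $\log|g_l|\le cl/p^m+O(1)$ uniformly. Apply Lemma \ref{lem:two} to the coefficients of $g_l$ as a series in $s$. With \eqref{eq:f}, this gives
\[
b\tau=f(\tau,\sigma)\le\alpha c+(1-\alpha)b\tau<b\tau,
\]
a contradiction. Hence $b=0$. For any good $z$ over the unit polydisc, \eqref{eq:f} now gives $f(z)\le f(\tau(z),0)=0$.
\end{proof}

\subsection{Invariance under type 4 extensions}

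\begin{theorem}\label{thm:type4}
Let $F'/F$ be a type 4 extension of qfd fields of characteristic $p$. For every ind-dagger $A$, pullback $\Perf(F^\HK_A)\to\Perf(F'^{\,\HK}_A)$ is an equivalence.
\end{theorem}

\begin{proof}
Full faithfulness holds for each disc, hence for $F'$ by continuity. So unipotent modules are constant. By Lemma \ref{lem:dev}, it suffices to prove $\mathrm{U}(A_d)$, by induction on $d$.

Let $P$ be a perfect module, and descend it to $D^\HK_{A_d}$ for some disc $D$. Choose $h\ne0$ such that all $H^i(P)$ are vector bundles over $\{h\ne0\}$. After a translation by an element of $\Z_p^d$, we have $h(0)\ne0$. Fix an untilt $F^\sharp$ over $\Q_p$. The extension $F'^\sharp/F^\sharp$ is nontrivial and immediate, and $F'^\sharp$ is the completed algebraic closure of $F^\sharp(T^\sharp)$. So it is of type 4. After refining $D$, we may assume the following.
\begin{enumerate}
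\item The restriction of $P$ to $A_d/h$ is constant. This uses the induction hypothesis and Lemma \ref{lem:dev}.
\item Each $H^i(P)$ satisfies the hypothesis of Proposition \ref{prop:rigid}. This uses Corollary \ref{cor:char0}.
\end{enumerate}
Choose the origin so that the point of type 4 lies in $D'=\{|T|\le|c|\}$, with $0<|c|<1$.

Descend $P$ over $\Yc_{F,[1,p]}$ to a level at which (1) holds. Every fiber $P_z$ is constant on every closed disc $\{|x|\le\rho\}$ with $\rho<1$: use (1) if $h(z)=0$, and Proposition \ref{prop:rigid} otherwise. By Lemma \ref{lem:open}, $P$ itself is constant on these discs. For $\rho$ close to $1$ they contain $\Yc_{D',[1,p]}=\{|x|\le|[c]|\}$. Constancy is local on the base, so $P$ is constant on $D'^{\,\HK}_{A_d}$, and therefore on $F'^{\,\HK}_{A_d}$.
\end{proof}

\section{The $p$-adic monodromy theorem}\label{sec:end}

It remains to combine the two cases and deduce the corollaries.

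\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both sides send colimits in $S$ to limits, by descent of perfect modules \cite[Lemma 4.2.11]{ABLRS}. We may thus take $S=\GSpec A$ with $A$ ind-dagger.

Let $C_0\subset C$ be the completed algebraic closure of $k(t_1,\dots,t_r)$. Then $\Ft_C=\Ft_{C_0}$, and $\Psi_C$ factors through $\Psi_{C_0}$. By Proposition \ref{prop:ff}, $\Psi_{C_0}^*$ is fully faithful. Its image is a thick subcategory containing the constant modules, so it is everything by Theorem \ref{thm:mono}.

Choose $a_1,\dots,a_m$ such that $C$ is the completed algebraic closure of $C_0(a_1,\dots,a_m)$. Let $C_j$ be the completed algebraic closure of $C_{j-1}(a_j)$. The fields $C_0$ and $C$ have the same residue field and value group. So $a_j$ defines a point of type 1 or 4 over $C_{j-1}$, and each nontrivial step is a type 4 extension. Theorem \ref{thm:type4} gives the equivalence for $C$.

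Finally, $C^\HK\to k^\HK$ is an epimorphism by \cite[Theorem 5.6.6]{ABLRS}, and $\Ft_C$ is a gerbe over $k^\HK$. Hence $\Psi_C$ is an epimorphism, and it detects vector bundles.
\end{proof}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Corollary \ref{cor:fam}]
The map $L^\HK\to\Ft_L$ is the quotient of $\Psi_{\Cp^\flat}$ by $\Gal_L^{\mathrm{sm}}$ \cite[\S7.3]{ABLRS}. This group is the spectrum of an ind-dagger algebra. Apply Theorem \ref{thm:main} to $S\times(\Gal_L^{\mathrm{sm}})^n$ for all $n$, and totalize.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:drinfeld}]
By Remark \ref{rem:frob}, products of the stacks $C_i^\HK$ and $\Ft_{C_i}$ are admissible. Apply Theorem \ref{thm:main} to one factor at a time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tsuzuki}]
If $k=\overline{\F}_p$, then $\Yc_k^\dR=\GSpec\Q_p^\un$. So (1) implies (2) by Theorem \ref{thm:main}.

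Assume (2), and let $D$ be a $(\varphi,N_1,\dots,N_r)$-module. The $N_i$ lower slopes, so the slope filtration of $D$ induces the Harder--Narasimhan filtration of the associated bundle on $\FF_C$. If that bundle is semistable, $D$ is isoclinic and all $N_i$ vanish. This proves (3).

Now suppose that $k\ne\overline{\F}_p$. Embed in $k$ the function field of an ordinary elliptic curve $E/\F_p$. A unit-root Frobenius eigenvector in $H^1_{\mathrm{rig}}(E)$ defines an overconvergent $F$-isocrystal $V$ on $E$, which is an extension of two constant line bundles of slope zero. Its class stays nonzero on every smooth variety dominating $E$. Indeed, by restriction it suffices to treat curves, and pullback on $H^1_{\mathrm{rig}}$ is injective for finite maps of smooth proper curves and for dense open immersions. So the connection of $V$ is nontrivial on $\Yc_k^\dR$.

By Theorem \ref{thm:main}, the pullback of $V$ to $C^\HK$ does not come from $\overline{\F}_p^\HK$. On the other hand, the untilt of $C$ is the completed algebraic closure of the residue field of a point of an affine space over $\Q_p$. By continuity, the extension spreads out to a partially proper \'etale neighborhood $X$ of that point. An extension of line bundles of slope zero is semistable at every point of $X$. Hence (3) fails.
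\end{proof}

\end{document}
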